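\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\title{Modified scattering and asymptotic completeness for abstract wave
equations with non-commuting dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{expl}{Example}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\d{\mathrm d}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\K{\mathcal K}
\numberwithin{equation}{section}
\begin{document}
\maketitle

\begin{abstract}
We study the equation $u''+2B(t)u'+Au=0$ for dissipation operators $B(t)$
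which tend to zero, but need neither be integrable in time nor commute with
$A$. Suppose that $B$ is a symbol of order $-1$, or is holomorphic in a sector
and satisfies a Dini condition at infinity. We prove that, for every
self-adjoint $A\ge0$, the solutions which concentrate asymptotically on
arbitrarily short frequency intervals span a dense subspace of the energy
space.

If $A$ has compact resolvent, this yields a complete system of modified waves
and an injective wave operator, with no condition on the gaps or the growth of
the eigenvalues. We also obtain modified scattering in the energy norm, with an
operator in place of the scalar decay function of J.~Wirth [Adv. Differential
Equ., 12(10):1115--1133, 2007]. Counterexamples show that the Dini condition is
sharp and that no fixed number of symbol estimates suffices.
\end{abstract}

\section{Introduction}\label{sec1}

Throughout, $A\ge0$ is a self-adjoint operator on a complex separable Hilbert
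space $H$, $\Lambda=\sqrt A$, and $B:[0,\infty)\to\mathcal L(H)$ is norm
continuous. We are interested in the large-time behaviour of solutions to
\begin{equation}\label{eq:CP}
  u''+2B(t)u'+Au=0 .
\end{equation}
The vector $U=(\Lambda u,u')$ belongs to the energy space
$E=(H\ominus\Ker A)\times H$ and satisfies
\begin{equation}\label{eq:sys}
  U'=(iL-D(t))U,\qquad
  iL=\begin{pmatrix}0&\Lambda\\-\Lambda&0\end{pmatrix},\qquad
  D(t)=\begin{pmatrix}0&0\\0&2B(t)\end{pmatrix}.
\end{equation}
A \emph{solution} is a mild solution of \eqref{eq:sys}, and we identify it with
its initial value in $E$. The propagator is denoted by $\E(t,s)$. The spectral
projections of the self-adjoint operator $L$ are denoted by $P_I$, and
$P_\omega=P_{\{\omega\}}$.

If $\|B\|\in L^1$, all solutions are asymptotically free. For scalar
coefficients $B(t)=b(t)\ge0$ with $b=O(t^{-1})$ and $b'=O(t^{-2})$, Wirth
\cite{Wir07} found what replaces this in the non-integrable case. Under
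conditions which control the low frequencies, every solution satisfies
\begin{equation}\label{eq:Wirth}
  \|\lambda(t)U(t)-e^{itL}W_+U(0)\|\to0,\qquad
  \lambda(t)=\exp\Big(\int_0^tb(s)\d s\Big),
\end{equation}
and $\Ker W_+=\{0\}$. The proof separates variables. It does not apply to a
dissipation as simple as $b(t)a(x)u_t$. There all frequencies interact and
decay at different rates, and it is conceivable that a solution passes from one
frequency to the next for ever, leaving no trace at any of them.

We show that this does not happen if $B$ varies slowly, and we determine how
slowly $B$ may tend to zero. Call $\beta:[0,\infty)\to(0,\infty)$ a
\emph{majorant} if $\beta$ is non-increasing, $\beta(t)\to0$, and
$(1+t)\beta(t)$ is non-decreasing. We use the following conditions.
\begin{description}
\item[(S)] $B$ is smooth and $\|B^{(k)}(t)\|\le C_k(1+t)^{-1-k}$ for all
$k\ge0$. In this case we put $\beta(t)=(1+t)^{-1}$.
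\item[(H)] $B$ extends holomorphically to a set
$\{|z|>t_*,\ |\arg z|<\theta_*\}$, $\theta_*>0$, on which
$\|B(z)\|\le C\beta(|z|)$ for a majorant $\beta$.
\item[(D)] $\int_1^\infty\beta(t)\,t^{-1}\d t<\infty$.
\end{description}
We say that $B$ is \emph{admissible} if it satisfies (S), or both (H) and (D).
No smallness, sign or symmetry is required, and there is no condition on the
commutator of $A$ and $B$.

\begin{expl}
For any $B_0\in\mathcal L(H)$ the coefficient $b(t)B_0$ is admissible if
$b(t)=(1+t)^{-p}$ with $p>0$, if $b(t)=(\log(e+t))^{-q}$ with $q>1$, or if $b$
is one of the coefficients with iterated logarithms from
\cite[Example~1]{Wir07}. Thus effective dissipation ($tb(t)\to\infty$) is
included as well as non-effective dissipation.
\end{expl}

Our basic result holds for every $A$. Its constants depend on the solution.

\begin{thm}\label{thm1}
Let $B$ be admissible and let $\delta>0$.
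\begin{enumerate}
\item[(a)] The solutions which satisfy
\begin{equation}\label{eq:loc}
  \|U(t)-P_IU(t)\|\le C\beta(t)\|U(t)\|,\qquad t\ge0,
\end{equation}
for some interval $I$ of length at most $\delta$ span a dense subspace of $E$.
\item[(b)] For every solution $U\ne0$ there are $c>0$ and an interval $I$ of
length at most $\delta$ such that
\begin{equation}\label{eq:low}
  \|U(t)\|\ge c\exp\Big(-\int_0^t\big(\|P_ID(s)P_I\|+C\beta^2(s)\big)\d s\Big),
  \qquad t\ge0 .
\end{equation}
\end{enumerate}
\end{thm}

For discrete spectrum this leads to asymptotic completeness. Whenever
$B(t)=b(t)B_0$ we assume $B_0\neq0$, write $D_0=\diag(0,2B_0)$, and define
$\lambda$ by \eqref{eq:Wirth}.

\begin{thm}\label{thm2}
Let $B$ be admissible and let $A$ have compact resolvent. Then there are bounded
projections $\Pi_\omega$ of $E$, $\omega\in\sigma(L)$, with
$\Pi_\omega\Pi_{\omega'}=0$ for $\omega\ne\omega'$ and the following properties.
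\begin{enumerate}
\item[(a)] $\|\E(t,0)\Pi_\omega\E(0,t)-P_\omega\|\le C_\omega\beta(t)$ for
$t\ge0$.
\item[(b)] The spaces $\Ran\Pi_\omega$ span a dense subspace of $E$, and
$\bigcap_\omega\Ker\Pi_\omega=\{0\}$.
\item[(c)] Suppose in addition that $\beta\in L^2$ and $B(t)=b(t)B_0$ with
$b\ge0$, $B_0=B_0^*$. Choose an orthonormal basis $(e_j)$ of $E$ with
$Le_j=\omega_je_j$ and $P_{\omega_j}D_0e_j=\kappa_je_j$. Then there are
solutions
\begin{equation}\label{eq:modes}
  U_j(t)=\lambda(t)^{-\kappa_j}e^{i\omega_jt}\big(e_j+o(1)\big),
  \qquad t\to\infty,
\end{equation}
and bounded linear functionals $c_j$ with $c_j(U_k)=\delta_{jk}$. The $U_j$
span a dense subspace, the wave operator $W_+:U\mapsto(c_j(U))_j$ is injective
on $E$, and every solution satisfies
\begin{equation}\label{eq:liminf}
  \liminf_{t\to\infty}\lambda(t)^{\kappa_j}\|U(t)\|\ge|c_j(U)|
  \qquad\text{for all }j .
\end{equation}
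\end{enumerate}
\end{thm}

\begin{rem}
The eigenvalues may lie arbitrarily close together and may grow arbitrarily
slowly. In particular the theorem applies to every bounded domain and every
compact manifold. The constants are not uniform in $\omega$, and we do not
claim that $W_+$ takes values in $\ell^2$. For $\beta\notin L^2$ and for
general $B(t)$, the substitute for \eqref{eq:modes} at a simple eigenvalue is
given in Proposition~\ref{prop:simple}.
\end{rem}

The next theorem is the counterpart of \eqref{eq:Wirth}. It allows continuous
spectrum. The scalar decay function becomes an operator $\lambda(t)^{-K}$,
where $K$ is the mean of $D_0$ along the free flow.

\begin{thm}\label{thm3}
Let $B(t)=b(t)B_0$ satisfy (S), with $b\ge0$, $b\notin L^1$ and
$B_0=B_0^*\ge0$. Suppose that $K=K^*\in\mathcal L(E)$ commutes with the group
$e^{itL}$ and that for all $R>0$
\begin{equation}\label{eq:m}
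  m(R):=\sup_{T>0}\Big\|\int_0^Te^{-itL}P_{[-R,R]}(D_0-K)P_{[-R,R]}
  e^{itL}\d t\Big\|<\infty .
\end{equation}
Then there is $\theta>0$, depending only on $b$, such that the relation
\begin{equation}\label{eq:scatt}
  \|U(t)-\lambda(t)^{-K}e^{itL}v\|\le C\lambda(t)^{-\theta}\|U(t)\|,
  \qquad t\ge0,
\end{equation}
holds, with $v\in E$ and $C$ depending on $U$,
\begin{enumerate}
\item[(a)] for all solutions in a dense subspace of $E$;
\item[(b)] for all solutions $U\in C^\infty([0,\infty);E)$, if $m$ grows at most
polynomially;
\item[(c)] for all solutions, if $m$ is bounded.
\end{enumerate}
In any case every solution $U\neq0$ satisfies
$\|U(t)\|\ge c\lambda(t)^{-\|K\|}$ with $c>0$.
\end{thm}

\begin{rem}\label{rem:K}
If $A$ has compact resolvent, \eqref{eq:m} always holds with
$K=\sum_\omega P_\omega D_0P_\omega$. Indeed,
$m(R)\le2\|D_0\|\sum|\omega-\omega'|^{-1}$, where the sum runs over pairs of
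distinct eigenvalues in $[-R,R]$. For continuous spectrum, \eqref{eq:m} can be
deduced from a local limiting absorption principle, see Example~\ref{ex:ext}.
In general \eqref{eq:scatt} fails for some solutions of finite energy, see
Example~\ref{ex:torus}. Theorem~\ref{thm3} does not contain the analysis in
\cite{Wir07} of spectrum accumulating at zero.
\end{rem}

Both forms of admissibility are sharp, already for dissipative equations.

\begin{thm}\label{thm4}
In each of the following two settings there are $A>0$ with compact resolvent,
$B(t)=B(t)^*\ge0$, and a solution $U\ne0$ for which \eqref{eq:low} fails for
every bounded interval $I$ and all $c,C>0$.
\begin{enumerate}
\item[(a)] $B$ satisfies (H) with any prescribed majorant that violates (D).
\item[(b)] $B$ satisfies the estimates in (S) for $k\le n$, with any prescribed
$n$, and $\beta(t)=(1+t)^{-1}$.
\end{enumerate}
In these examples there are no projections as in Theorem~\ref{thm2}(a),(b).
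\end{thm}

Let us compare these results with earlier work. The scalar theory was developed
in \cite{Wir06,Wir07b,Wir07,Yam06} and extended to oscillating coefficients in
\cite{HW08}. Yamazaki \cite{Yam15} characterised asymptotic freeness for scalar
coefficients. For coefficients depending on $t$ and $x$, Mochizuki and Nakazawa
\cite{MN96} gave conditions for decay and non-decay of the energy in exterior
domains. Kleinhenz \cite{Kle23} obtained upper and lower bounds for uniform
decay rates on compact manifolds from integrals of the damping along geodesics.
Those bounds concern the norm of the propagator, whereas \eqref{eq:low} and
\eqref{eq:liminf} hold for each individual solution. For diffusive asymptotics
with non-commuting damping see \cite{KLT26} and the references there.

In finite dimensions \eqref{eq:modes} is Levinson's theorem \cite{Lev48}, and
completeness follows by counting dimensions. The classical expansions for
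equations in Banach spaces \cite{AN63} are designed for elliptic and parabolic
problems, where finitely many modes lie in a bounded range of exponential
rates. Here all modes have exponential rate zero. Part (a) of
Theorem~\ref{thm2} is related to adiabatic theorems for non-self-adjoint
generators \cite{Joy07}; the main point of that theorem is part (b). For
autonomous equations, completeness is the subject of Keldysh's theorem
\cite[Ch.~V]{GK69}, which requires a growth condition on the eigenvalues. The
closest relative of Theorem~\ref{thm1} is the construction by Lyubich and
Matsaev \cite{LM62} of spectral subspaces for groups of non-quasianalytic
growth. We borrow from it the use of non-quasianalytic filters. For a group, a
filtered solution is again a solution. For \eqref{eq:sys} it is not, and this is
the difficulty to be overcome. We know of no earlier completeness theorem for
\eqref{eq:CP} with non-integrable, non-commuting $B(t)\to0$ and arbitrary
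discrete spectrum.

In Section~\ref{sec2} we construct solutions with prescribed asymptotic
frequencies. The four theorems are proved in Section~\ref{sec3}, and
Section~\ref{sec4} contains examples.

\subsection{Outline of the proof of Theorem~\ref{thm1}}

The ratio of the norms of two solutions may grow like
$\exp(C\int_0^t\beta)$. An integrable remainder is therefore no longer harmless.
Further steps of diagonalisation do not help, since each of them divides by the
spectral gaps of $L$.

We localise instead in the frequency dual to \emph{time}. The function
$w\mapsto\E(2t+w,t+w)$ is constant if $D=0$. In general it varies slowly,
whatever $L$ is. So the evolution from $t$ to $2t$ widens the time spectrum by
a small amount $\delta(t)$ only, up to an error which is smaller than every
power of $\exp(-\int_0^t\beta)$. Admissibility makes these amounts summable
over dyadic times. Removing the errors one after the other, we reach an exact
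solution with narrow spectrum. The shifted propagators also appear in Howland's
formalism \cite{How74}.

\section{Representation of solutions}\label{sec2}

In this section we use only that $L$ is self-adjoint and that $D$ is
admissible. Put $D(t)=0$ for $t<0$, so that solutions are defined on $\R$, and
let
\[
  \rho(t)=\int_0^{|t|}\beta(s)\d s .
\]
This function is subadditive, and concave on $[0,\infty)$. Moreover
\begin{equation}\label{eq:rho}
  \rho(t)\ge\beta(0)\log(1+|t|),\qquad
  \sum_{k\ge0}2^{-k}\rho(2^k)<\infty,\qquad
  \|\E(t,s)\|\le e^{C\rho(t-s)}\quad(t,s\in\R).
\end{equation}
The second property follows from (D), which also holds in case (S). The third
is Gronwall's inequality. By the first one, powers of $t$ can be absorbed into
$e^{C\rho(t)}$. We fix positive integers $n_k$ with
\begin{equation}\label{eq:nk}
  n_k/\rho(2^k)\to\infty,\qquad\sum_{k\ge0}2^{-k}n_k<\infty .
\end{equation}
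A function $F$ is \emph{moderate} if $\|F(t)\|\le Ce^{C\rho(t)}$ on $\R$. It is
\emph{negligible} if $\|F(t)\|=O(e^{-N\rho(t)})$ as $t\to+\infty$ for every $N$.
We write $F\equiv G$ if $F-G$ is negligible. Integrals of operators are
understood in the strong sense.

\subsection{Localisation in frequency}

Let $\check\chi(s)=(2\pi)^{-1}\int e^{is\tau}\chi(\tau)\d\tau$, and let $\K$ be
the set of $\chi\in C_c^\infty(\R)$ with $|\check\chi|\le C_Ne^{-N\rho}$ on
$\R$ for every $N$. This is an algebra which is invariant under dilations. In
case (S) it equals $C_c^\infty(\R)$.

We recall why $\K$ contains enough functions \cite{Ing34}. Convolve $n_k$
copies of the uniform distribution on $[-e2^{-k},e2^{-k}]$, for all $k\ge0$.
The result is a probability measure with compact support, whose Fourier
transform is bounded by $e^{-n_k}$ for $|s|\ge2^k$. So it has a density in
$\K$. Mollifying indicator functions with its dilates, we obtain cut-off
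functions and arbitrarily fine partitions of unity in $\K$.

For $\chi\in\K$ and moderate $F$ put $T_\chi F=\check\chi*F$. Then $T_\chi F$
is moderate and $T_\chi T_\psi=T_{\chi\psi}$. If $F$ is also negligible, then
so is $T_\chi F$; to see this, split the convolution integral at $|s|=t/2$. The
\emph{spectrum} of a bounded continuous function $F$ is the support of its
Fourier transform, so that $\check\chi$ has spectrum $\supp\chi$. If $\chi=1$
near the spectrum of $F$, then $T_\chi F=F$. The spectrum of a product of
functions with compact spectra lies in the sum of these spectra.

\begin{lem}\label{lem:filter}
Let $\chi\in\K$. For all $t\ge0$ and all solutions $U$,
\[
  \|T_\chi U(t)-\chi(L)U(t)\|\le C\beta(t)\|U(t)\|,\qquad
  \Big\|\int\check\chi(s)\E(t,t+s)\d s-\chi(L)\Big\|\le C\beta(t).
\]
The same constant serves for all $\chi(\cdot/R)$, $R\ge1$.
\end{lem}

\begin{proof}
A majorant satisfies $\beta(r)\le(1+|t-r|)\beta(t)$ for $r,t\ge0$. Duhamel's
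formula and \eqref{eq:rho} therefore give
\[
  \|\E(t-s,t)-e^{-isL}\|+\|\E(t,t+s)-e^{-isL}\|\le C\beta(t)e^{C\rho(s)},
  \qquad s\in\R .
\]
Integrate against $\check\chi(s)$ and use
$\int\check\chi(s)e^{-isL}\d s=\chi(L)$. The integral
$\int|\check\chi|e^{C\rho}$ does not increase if $\chi$ is replaced by
$\chi(\cdot/R)$.
\end{proof}

For a bounded open interval $I$ we define
\[
  E_I=\{\,U\in E\;|\;T_\chi U\equiv U\text{ for some }\chi\in\K
  \text{ with }\supp\chi\subset I\,\}.
\]
If $T_\chi U\equiv U$ and $\psi\in\K$ equals $1$ on $\supp\chi$, then
$T_\psi U\equiv T_\psi T_\chi U=T_\chi U\equiv U$. Hence finitely many elements
of $E_I$ have a common $\chi$, and $E_I$ is a linear space.

\begin{lem}\label{lem:loc}
Every $U\in E_I$ satisfies \eqref{eq:loc}. The constant is uniform on each
finite-dimensional subspace of $E_I$.
\end{lem}

\begin{proof}
On such a subspace we have $\|U(t)-T_\chi U(t)\|\le C_Ne^{-N\rho(t)}\|U(0)\|$
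for $t\ge0$, with a common $\chi$. By \eqref{eq:rho} the right-hand side is at
most $C\beta(t)\|U(t)\|$ if $N$ is large. Now use Lemma~\ref{lem:filter} and
$P_I\chi(L)=\chi(L)$.
\end{proof}

\subsection{Consideration on a dyadic time interval}

The following lemma is the only place in this section where the two kinds of
admissibility are treated separately.

\begin{lem}\label{lem:approx}
There are $c_0,C>0$, a negligible function $\eta$, and a function $\delta(t)>0$
with
\[
  \Delta(T):=\sum_{k\ge0}\delta(2^kT)\to0,\qquad T\to\infty,
\]
such that the following holds. For large $t$ and all $t',t''\in[t/2,2t]$ there
is a continuous function $M:\R\to\mathcal L(E)$ with spectrum in
$[-\delta(t),\delta(t)]$ and
\[
  \sup_{w\in\R}\|M(w)\|\le e^{Ct\beta(t)},\qquad
  \sup_{|w|\le c_0t}\|M(w)-\E(t'+w,t''+w)\|\le\eta(t).
\]
\end{lem}

\begin{proof}
The operator $F(w)=\E(t'+w,t''+w)$ is the propagator from $t''$ to $t'$ for the
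coefficient $D(\cdot+w)$. With $D_w(s)=e^{-isL}D(s+w)e^{isL}$ it is given by
the Peano--Baker series
\begin{equation}\label{eq:PB}
  F(w)=e^{it'L}\Big(\sum_{n\ge0}(-1)^n\int_{t''}^{t'}D_w(s_1)\cdots
  \int_{t''}^{s_{n-1}}D_w(s_n)\,\d s_n\cdots\d s_1\Big)e^{-it''L}.
\end{equation}
None of the unitary factors depends on $w$. Note also that $t\beta(t)$ is
bounded below for $t\ge1$, so constant factors can be absorbed into
$e^{Ct\beta(t)}$.

\medskip\noindent{\bf Case (S).}
For $|w|\le t/4$ and $s\in[t/2,2t]$ we have
$\|\partial_w^jD_w(s)\|\le C_jt^{-1-j}$. The $j$-th derivative of the $n$-th
term of \eqref{eq:PB} is thus bounded by $C_j'n^jC^nt^{-j}/n!$, and
$\|F^{(j)}(w)\|\le C_j''t^{-j}$. Take $\zeta\in C_c^\infty(-\frac14,\frac14)$
with $\zeta=1$ on $[-\frac18,\frac18]$, and $\psi\in C_c^\infty(-1,1)$ with
$\psi=1$ near $0$. Put
\[
  c_0=\tfrac18,\qquad\delta(t)=t^{-1/2},\qquad G(w)=\zeta(w/t)F(w),\qquad
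  M=T_{\psi(\cdot/\delta(t))}G .
\]
Then $\|M\|\le C$. The function $\check\psi$ has integral one and its higher
moments vanish. So Taylor's formula gives
$\|M-G\|\le C_j(t\delta(t))^{-j}=C_jt^{-j/2}$ for every $j$. This is negligible,
because $\rho(t)=\log(1+t)$.

\medskip\noindent{\bf Case (H), (D).}
Put $\ell=2c_0t$. If $c_0$ is small and $t$ is large, \eqref{eq:PB} shows that
$F$ is holomorphic in $|w|<2\ell$ and bounded there by $a=e^{Ct\beta(t)}$. The
Taylor coefficients of $\arcsin$ are non-negative, so $|\arcsin z|\le\pi/2$ for
$|z|\le1$. Hence
\[
  F(\ell\arcsin z)=\sum_{j\ge0}F_jz^j
\]
is bounded by $a$ on the unit disc, and $\|F_j\|\le a$. For
$2^k\le t<2^{k+1}$ put $n=n_k$ and
\[
  M(w)=\sum_{j<2n}\min(1,2-j/n)\,F_j\sin^j(w/\ell),\qquad\delta(t)=2n/\ell .
\]
This is a de la Vall\'ee Poussin mean of the power series, that is, twice one
Fej\'er mean minus another. Therefore $\|M\|\le3a$ on $\R$. Its spectrum lies
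in $[-\delta(t),\delta(t)]$. For $|w|\le c_0t$ we have
$|\sin(w/\ell)|\le\frac12$, and so $\|M(w)-F(w)\|\le2^{-n}a$. Since
$t\beta(t)\le\rho(t)\le2\rho(2^k)$, this error is negligible by \eqref{eq:nk}.
The second part of \eqref{eq:nk} gives $\Delta(T)\to0$.
\end{proof}

\subsection{Combination of the dyadic steps}

For $\phi\in\K$ put
\[
  S_\phi(T)=\int\check\phi(w)\E(0,T+w)\d w .
\]
We think of $S_\phi(T)y$ as the solution emitted by a source which acts near
time $T$ with frequencies in $\supp\phi$. A negligible correction confines its
frequencies for all later times.

\begin{prop}\label{prop:key}
There is $T_*$ such that for $T\ge T_*$ and $\phi\in\K$ there are operators
$J_\phi(T)\in\mathcal L(E)$, linear in $\phi$, with the following properties.
\begin{enumerate}
\item[(i)] $\|J_\phi(T)-S_\phi(T)\|\le C_Ne^{-N\rho(T)}$ for every $N$. The
same constants serve for all $\phi(\cdot/R)$, $R\ge1$.
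\item[(ii)] $\Ran J_\phi(T)\subset E_I$ for every bounded open interval $I$
containing $\supp\phi+[-\Delta(T),\Delta(T)]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t_k=2^kT$, and let $M_k$ be given by Lemma~\ref{lem:approx} for
$t=t''=t_k$ and $t'=t_{k+1}$. Define
\[
  \Phi_k(w)=\check\phi(w)M_{k-1}(w)\cdots M_0(w),\qquad
  X_k=\int\E(0,t_k+w)\Phi_k(w)\d w ,
\]
so that $X_0=S_\phi(T)$. From $t_j\beta(t_j)\le2\int_{t_j/2}^{t_j}\beta$ we get
\begin{equation}\label{eq:Phi}
  \|\Phi_k(w)\|\le e^{C\rho(t_k)}|\check\phi(w)|,
\end{equation}
with $C$ independent of $k$, $T$ and $\phi$. We have
\[
  X_{k+1}-X_k=\int\E(0,t_{k+1}+w)\big[M_k(w)-\E(t_{k+1}+w,t_k+w)\big]
  \Phi_k(w)\d w .
\]
The bracket is bounded by $\eta(t_k)$ for $|w|\le c_0t_k$, and by
$e^{C\rho(t_k)}$ for all $w$. Thus
\[
  \|X_{k+1}-X_k\|\le e^{C\rho(t_k)}\int
  \big(\eta(t_k)+\mathbf 1_{|w|>c_0t_k}\big)e^{C\rho(w)}|\check\phi(w)|\d w
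  \le C_N\,t_k^{-1}e^{-N\rho(t_k)}
\]
for every $N$. The middle expression does not increase if $\phi$ is replaced by
$\phi(\cdot/R)$. Hence $J=J_\phi(T)=\lim X_k$ exists and
\begin{equation}\label{eq:JX}
  \|J-X_k\|\le C_Ne^{-N\rho(t_k)} .
\end{equation}
The case $k=0$ is (i). The $M_k$ do not depend on $\phi$, so $J$ is linear in
$\phi$.

For (ii) choose $\chi\in\K$ with support in $I$ and $\chi=1$ near
$\supp\phi+[-\Delta(T),\Delta(T)]$. We must show that $T_\chi V\equiv V$ for
$V(t)=\E(t,0)J$. Let $t\in[t_k,t_{k+1}]$. The functions $\E(\cdot,0)$ and
$T_\chi\E(\cdot,0)$ are moderate. So by \eqref{eq:JX} it suffices to estimate
$T_\chi V_k(t)-V_k(t)$ for $V_k=\E(\cdot,0)X_k$. A change of variables gives
\[
  V_k(t+w)=\int g_s(w)\d s,\qquad g_s(w)=\E(t+w,t_k+s+w)\Phi_k(s+w),
\]
and consequently
\begin{equation}\label{eq:gs}
  T_\chi V_k(t)-V_k(t)=\int\big(T_\chi g_s(0)-g_s(0)\big)\d s .
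\end{equation}

If $|s|>t_k/2$, then $\|g_s(w)\|\le e^{C\rho(s)}|\check\phi(s+w)|$ by
\eqref{eq:rho} and \eqref{eq:Phi}. These $s$ contribute at most
\[
  \int_{|s|>t_k/2}e^{C\rho(s)}
  \big(|\check\chi|*|\check\phi|+|\check\phi|\big)(s)\d s
  \le C_Ne^{-N\rho(t_k)} .
\]

If $|s|\le t_k/2$, we apply Lemma~\ref{lem:approx} at time $t_k$ with $t'=t$
and $t''=t_k+s$. With the resulting $M$ write
$g_s(w)=M(w)\Phi_k(s+w)+h_s(w)$. The spectrum of the first term lies within
distance $\sum_{j\le k}\delta(t_j)\le\Delta(T)$ of $\supp\phi$. This term is
reproduced by $T_\chi$ and drops out of \eqref{eq:gs}. The second term
satisfies
\[
  \|h_s(w)\|\le Ce^{C\rho(t_k)}\big(\eta(t_k)+\mathbf 1_{|w|>c_0t_k}\big).
\]
Hence $h_s(0)$ and $T_\chi h_s(0)$ are $O(e^{-N\rho(t_k)})$ for every $N$,
uniformly in $s$ and $t$. The same is true after integration over
$|s|\le t_k/2$. As $\rho(t)\le2\rho(t_k)$, this proves (ii).
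\end{proof}

\section{Scattering type theorems}\label{sec3}

Along with \eqref{eq:sys} we consider the adjoint system
\begin{equation}\label{eq:adj}
  Z'=(iL+D(t)^*)Z .
\end{equation}
Its propagator is $\E(s,t)^*$, and $(U(t),Z(t))$ is constant for all solutions
$U$ of \eqref{eq:sys} and $Z$ of \eqref{eq:adj}. The coefficient $-D^*$ is
admissible; in case (H) its extension is $-D(\bar z)^*$. So Section~\ref{sec2}
applies to \eqref{eq:adj}. We mark the corresponding objects with a tilde.

\subsection{Asymptotic completeness}

\begin{proof}[Proof of Theorem~\ref{thm1}]
(a) By Lemma~\ref{lem:loc} it suffices to show that
\begin{equation}\label{eq:dense}
  \text{the spaces $E_I$ with $|I|\le\delta$ span a dense subspace of $E$.}
\end{equation}
Let $x\in E$ and $\varepsilon>0$. Fix $\phi\in\K$ with $\phi(0)=1$, and put
$\phi_R=\phi(\cdot/R)$ and $y=\E(T,0)x$. By Proposition~\ref{prop:key}(i) and
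\eqref{eq:rho} we can fix $T$ so large that $\Delta(T)<\delta/4$ and
\[
  \|J_{\phi_R}(T)y-S_{\phi_R}(T)y\|\le\varepsilon\qquad\text{for all }R\ge1 .
\]
By dominated convergence,
$S_{\phi_R}(T)y=\int\check\phi(w)\E(0,T+w/R)y\,\d w\to x$ as $R\to\infty$. So
$\|J_{\phi_R}(T)y-x\|\le2\varepsilon$ for some $R$. Write $\phi_R$ as a finite
sum of functions in $\K$, each supported in an interval of length $\delta/2$.
By linearity and Proposition~\ref{prop:key}(ii), $J_{\phi_R}(T)y$ is a finite
sum of elements of spaces $E_I$ with $|I|\le\delta$.

(b) By \eqref{eq:dense} for the adjoint system there is $Z\in\tilde E_I$,
$|I|\le\delta$, with $(U,Z)\ne0$. By Lemma~\ref{lem:loc},
\[
  \frac{\d}{\d t}\|Z\|^2=2\re(DZ,Z)\le2\big(\|P_IDP_I\|+C\beta^2\big)\|Z\|^2 .
\]
Now \eqref{eq:low} follows from $\|U(t)\|\ge|(U,Z)|/\|Z(t)\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The operator $L$ has compact resolvent. We proceed in four steps.

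\emph{Step 1: dimensions.} By Lemma~\ref{lem:loc}, $P_I\E(t,0)$ is injective on
any given finite-dimensional subspace of $E_I$ when $t$ is large. Hence
\begin{equation}\label{eq:dim}
  \dim E_I\le\rank P_I .
\end{equation}
Suppose that $I\cap\sigma(L)=\{\omega\}$, and take $\phi\in\K$ with support in
$I$ and $\phi(\omega)=1$. Lemma~\ref{lem:filter} and
Proposition~\ref{prop:key}(i) give $\E(T,0)J_\phi(T)=P_\omega+O(\beta(T))$. For
large $T$, the operator $J_\phi(T)$ is therefore injective on $\Ran P_\omega$,
and its range lies in $E_I$. So $\dim E_I=\rank P_\omega$. Since $E_I$
increases with $I$, this space is the same for all such intervals. We call it
$E_\omega$.

By Lemma~\ref{lem:loc}, for large $t$ the map
$P_\omega:\E(t,0)E_\omega\to\Ran P_\omega$ has an inverse $G(t)$, continuous
in $t$, and
\begin{equation}\label{eq:G}
  \|G(t)y-y\|\le C\beta(t)\|y\|,\qquad y\in\Ran P_\omega .
\end{equation}
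The same holds for $\tilde E_\omega$ and $\tilde G(t)$.

\emph{Step 2: the projections.} We claim that
$E_\omega\perp\tilde E_{\omega'}$ for $\omega\ne\omega'$. Let $U\in E_\omega$
and $Z\in\tilde E_{\omega'}$. Then $U\equiv T_\chi U$ and $Z\equiv T_\psi Z$
for some $\chi,\psi\in\K$ with disjoint supports. The function
$h(t)=(T_\chi U(t),T_\psi Z(t))$ is moderate and differs negligibly from the
constant $(U,Z)$. If $\phi\in\K$ has sufficiently small support and
$\phi(0)=1$, Plancherel's theorem gives
\[
  \int\check\phi(t-r)\,\check\chi(r-s)\,\overline{\check\psi(r-s')}\,\d r=0
  \qquad\text{for all }t,s,s' .
\]
By Fubini's theorem $T_\phi h=0$. On the other hand $T_\phi h\equiv(U,Z)$. This
proves the claim.

By \eqref{eq:G}, $\tilde G(t)^*G(t)$ differs by $O(\beta(t))$ from the identity
of $\Ran P_\omega$. So the pairing between $E_\omega$ and $\tilde E_\omega$ is
non-degenerate. Let $\Pi_\omega$ be the projection onto $E_\omega$ along
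$\tilde E_\omega^\perp$. By the claim, $\Pi_\omega\Pi_{\omega'}=0$ for
$\omega\neq\omega'$. Comparing ranges and kernels we find for large $t$
\[
  \E(t,0)\Pi_\omega\E(0,t)=G(\tilde G^*G)^{-1}\tilde G^*
  =P_\omega+O(\beta(t)),
\]
which is (a).

\emph{Step 3: completeness.} For any bounded open interval $I$, the sum of the
$E_\omega$ with $\omega\in I$ is direct and is contained in $E_I$. By
\eqref{eq:dim} it equals $E_I$. So the $E_\omega$ span a dense subspace by
\eqref{eq:dense}. The same holds for the $\tilde E_\omega$, and therefore
$\bigcap\Ker\Pi_\omega=\bigcap\tilde E_\omega^\perp=\{0\}$. This is (b).

\emph{Step 4: the modified waves.} For $U\in E_\omega$ and large $t$, the
function $y=e^{-i\omega t}P_\omega U$ solves the finite-dimensional linear
system
\[
  y'=-P_\omega D(t)G(t)y=\big(-b(t)P_\omega D_0P_\omega+O(\beta^2(t))\big)y .
\]
All solutions of this system arise in this way, since the dimensions agree. The
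remainder is integrable, and none of the functions $(\kappa_j-\kappa_k)b(t)$
changes sign. By Levinson's theorem \cite{Lev48},
\cite[Theorem~1.3.1]{Eas89}, there is a basis of solutions
$\lambda^{-\kappa_j}(e_j+o(1))$, where $j$ runs over the indices with
$\omega_j=\omega$. With \eqref{eq:G} this gives a basis of $E_\omega$ of the
form \eqref{eq:modes}.

Define $c_j$ by $\Pi_\omega U=\sum_{\omega_j=\omega}c_j(U)U_j$. Density and
injectivity follow from (b). Finally, (a) and \eqref{eq:modes} imply
\[
  (1+o(1))\|U(t)\|^2\ge\Big\|\sum_{\omega_j=\omega}c_j(U)U_j(t)\Big\|^2
  =(1+o(1))\sum_{\omega_j=\omega}|c_j(U)|^2\lambda(t)^{-2\kappa_j},
\]
and \eqref{eq:liminf} follows.
\end{proof}

\begin{rem}
The components of an arbitrary solution can be read off by filtering. Let
$\chi\in\K$ be real, equal to $1$ near $\omega$, and supported in an open
interval which contains no other eigenvalue. Then
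$T_\chi U\equiv\E(\cdot,0)\Pi_\omega U(0)$ for every $U\in E$. For
$U\in E_\omega$ this follows from the definition. For $U\in\Ker\Pi_\omega$ and
large $T$ we have $\tilde J_\chi(T)^*U(0)=0$, so
$T_\chi U(T)=\tilde S_\chi(T)^*U(0)$ is negligible.
\end{rem}

Completeness allows us to count the solutions with a given decay rate.

\begin{cor}\label{cor:dim}
In the situation of Theorem~\ref{thm2}(c) let $b\notin L^1$. Then for every
$\kappa\in\R$
\[
  \dim\{\,U\in E\;|\;\|U(t)\|=O(\lambda(t)^{-\kappa})\,\}
  =\#\{\,j\;|\;\kappa_j\ge\kappa\,\}\in\mathbb N_0\cup\{\infty\} .
\]
\end{cor}

\begin{proof}
The $U_j$ with $\kappa_j\ge\kappa$ are linearly independent and belong to the
space on the left. Suppose that there are finitely many of them, and let $U$
belong to that space. By \eqref{eq:liminf}, $c_j(U)=0$ whenever
$\kappa_j<\kappa$. Hence
$U-\sum_{\kappa_j\ge\kappa}c_j(U)U_j\in\Ker W_+=\{0\}$.
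\end{proof}

\begin{prop}\label{prop:simple}
Let $B$ be admissible, let $A$ have compact resolvent, and let $\omega$ be a
simple eigenvalue of $L$ with unit eigenvector $e$. For $t\ge t_1$, with $t_1$
large, let $z(t)$ be the eigenvalue of $iL-D(t)$ near $i\omega$. Then
$\Ran\Pi_\omega$ is spanned by a solution of the form
$\exp\big(\int_{t_1}^tz(s)\d s\big)(e+o(1))$.
\end{prop}

\begin{proof}
The Riesz projection $Q(t)$ belonging to $z(t)$ satisfies
$Q=P_\omega+O(\beta)$ and $\|Q'\|\le C\|D'\|\le C\beta(t)/t$. In case (H) the
last bound is Cauchy's estimate. Let $0\ne U\in E_\omega$ and $h=(U,Q^*e)$. By
\eqref{eq:G} we have $h\neq0$ and $U=h\,(e+O(\beta))$ for large $t$. As $Q^*e$
is an eigenvector of $(iL-D)^*$ with eigenvalue $\bar z$,
\[
  h'=zh+(U,Q'^*e)=\big(z+O(\beta(t)/t)\big)h .
\]
The error is integrable by (D). So $h\exp(-\int_{t_1}^t z)$ has a non-zero
limit.
\end{proof}

\subsection{Modified scattering in the energy norm}

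\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $U\ne0$. Then
\begin{equation}\label{eq:apriori}
  \lambda^{-\|D_0\|}\|U(0)\|\le\|U(t)\|\le\lambda^{\|D_0\|}\|U(0)\| .
\end{equation}
Since $\lambda(t)\le(1+t)^C$, we can fix $\sigma>0$ with
$\beta\le\lambda^{-4\sigma}$. We shall obtain $\theta=\sigma/2$.

\emph{Step 1: truncation.} In cases (a) and (b) we find a function
$R(t)=R_0\lambda(t)^\varepsilon$, $\varepsilon\ge0$, with
\begin{equation}\label{eq:tail}
  m(2R(t))\le C\lambda^\sigma,\qquad
  \|U(t)-P_{[-R(t),R(t)]}U(t)\|\le C\lambda^{-4\sigma}\|U(t)\| .
\end{equation}
In case (a) we use the subspace $\bigcup_IE_I$, which is dense by
\eqref{eq:dense}. For its elements Lemma~\ref{lem:loc} gives \eqref{eq:tail}
with $\varepsilon=0$.

In case (b) take $R_0=1$ and $\varepsilon>0$ so small that the first inequality
holds. The derivatives of $U$ satisfy
\[
  (U^{(n)})'=(iL-D)U^{(n)}-\sum_{j=1}^n\binom njD^{(j)}U^{(n-j)} .
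\]
The forward propagator is contractive and $\|D^{(j)}\|\in L^1$ for $j\ge1$. By
induction every $U^{(n)}$ is bounded on $[0,\infty)$. Let
$\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$. Taylor's formula gives
$\|U(t)-T_{\chi(\cdot/R)}U(t)\|\le C_nR^{-n}$ for $t,R\ge1$. By
Lemma~\ref{lem:filter},
\[
  \|U(t)-P_{[-R,R]}U(t)\|\le C\beta(t)\|U(t)\|+C_nR^{-n} .
\]
For $R=R(t)$ and large $n$, this and \eqref{eq:apriori} yield \eqref{eq:tail}.

\emph{Step 2: averaging.} Put $Y_0=e^{-itL}U$ and
$\Gamma(t)=e^{-itL}(D_0-K)e^{itL}$, so that $Y_0'=-b(K+\Gamma)Y_0$. Let
$\psi\in C_c^\infty(-2,2)$ satisfy $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$, and
put $\psi_t=\psi(L/R(t))$. In case (c) put $\psi_t=1$ instead. Define
\[
  N(t)=\psi_t\Big(\int_0^t\Gamma(s)\d s\Big)\psi_t,\qquad Y=(\psi_t+bN)Y_0 .
\]
The operator $\psi_t'$ has norm $O(b)$ and is a function of $L$ supported in
$R(t)\le|L|\le2R(t)$. Hence $\|N\|\le C\lambda^\sigma$ and
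$N'=\psi_t\Gamma\psi_t+O(b\lambda^\sigma)$. Using $|b'|+b^2\le C\beta^2$ we
obtain
\[
  F:=Y'+bKY=\psi_t'Y_0-b\psi_t\Gamma(1-\psi_t)Y_0
  +O(\beta^2\lambda^\sigma\|U\|).
\]
By \eqref{eq:tail}, which is not needed in case (c), it follows that
\begin{equation}\label{eq:F}
  \|F\|\le C(b\lambda^{-4\sigma}+\beta^2\lambda^\sigma)\|U\|,\qquad
  \|Y-Y_0\|\le C\lambda^{-3\sigma}\|U\| .
\end{equation}

\emph{Step 3: asymptotic integration.} We argue in the manner of Hartman and
Wintner \cite{HW55}. By \eqref{eq:apriori} the number
$k=\sup\{\kappa\,|\,\|U\|=O(\lambda^{-\kappa})\}$ is finite. From
$\|U\|\le C\lambda^{\sigma-k}$ and \eqref{eq:F} we get
\[
  \int_0^\infty\lambda^{k+\sigma}\|F\|\d t
  \le C\int_0^\infty\big(b\lambda^{-2\sigma}+\beta^{5/4}\big)\d t<\infty .
\]
Let $Q$ be the spectral projection of $K$ for $(-\infty,k+\sigma]$, and put
$v=QY(0)+\int_0^\infty\lambda^KQF\d t$. Then $Y(t)-\lambda(t)^{-K}v$ equals
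\[
  \lambda(t)^{-K}(1-Q)Y(0)
  +\int_0^t\Big(\frac{\lambda(s)}{\lambda(t)}\Big)^K(1-Q)F(s)\d s
  -\int_t^\infty\Big(\frac{\lambda(s)}{\lambda(t)}\Big)^KQF(s)\d s .
\]
In both integrals the operator in front of $F(s)$ has norm at most
$(\lambda(s)/\lambda(t))^{k+\sigma}$. Together with \eqref{eq:F} this proves
\[
  Y_0(t)=\lambda(t)^{-K}v+O(\lambda(t)^{-k-\sigma}).
\]
The spectral measure of $v$ with respect to $K$ must charge
$(-\infty,k+\sigma/2]$. Otherwise $\|U\|=O(\lambda^{-k-\sigma/2})$, contrary to
the definition of $k$. Hence $\|U\|\ge c\lambda^{-k-\sigma/2}$, and
\eqref{eq:scatt} follows.

The sign of $B_0$ was not used in case (a). So (a) also holds for
\eqref{eq:adj}, with $-K$ in place of $K$. In particular
$\|Z(t)\|=O(\lambda^{\|K\|})$ for a dense set of adjoint solutions. Choosing
one with $(U,Z)\ne0$ proves the last assertion.
\end{proof}

\subsection{Sharpness of the assumptions}

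\begin{proof}[Proof of Theorem~\ref{thm4}]
Properties (a) and (b) of Theorem~\ref{thm2} imply \eqref{eq:low}. Indeed, some
$V=\Pi_\omega U$ is non-zero. It satisfies \eqref{eq:loc} with $I=\{\omega\}$,
hence \eqref{eq:low} by the energy identity, and $\|V(t)\|\le C\|U(t)\|$. So it
is enough to violate \eqref{eq:low}.

In both examples $\|B(t)\varphi\|$ will be integrable for each eigenvector
$\varphi$ of $A$. Then $\|P_IDP_I\|\in L^1$ for bounded $I$, and \eqref{eq:low}
would give
\begin{equation}\label{eq:false}
  \|U(t)\|\ge c\exp\Big(-C\int_0^t\beta^2(s)\d s\Big).
\end{equation}
We construct $B$ and $u$ for large $t$. Afterwards $B$ is cut off smoothly for
small $t$, and $u$ is continued backwards as a solution.

\medskip\noindent{\bf Case (a).}
Since (D) fails, $t\beta(t)\to\infty$. Put $\beta_k=\beta(e^k)$ and
$\omega_k=\beta_0+\dots+\beta_k$. Then $\omega_k\to\infty$, again because (D)
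fails. So $A=\diag(\omega_k^2)$ has compact resolvent on
$H=\ell^2(\mathbb N_0)$. We write $x\cdot y=\sum x_ky_k$ for the bilinear
product and define
\[
  g(z)=\big(e^{-(\log z-k)^2}\big)_{k\ge0},\qquad v=\frac g{\sqrt{g\cdot g}},
\]
\[
  \alpha=v\cdot Av,\qquad h=v'\cdot v',\qquad\gamma=\sum_k\beta_kv_k^2 .
\]
We work in a thin sector around the positive axis, with $t=|z|$ large, and
abbreviate $\beta=\beta(t)$ and $\Omega=\omega_{\lfloor\log t\rfloor}$. The
sector may be narrowed finitely many times. Since $g(z)=g(t)+O(|\arg z|)$ and
$g(t)\cdot g(t)\asymp1$, the function $v$ is holomorphic and
$|v_k(z)|\le Ce^{-(\log t-k)^2}$. By Cauchy's estimate each derivative gains a
factor $1/t$. From $\beta_j\le e^{|j-k|}\beta_k$ we obtain
\[
  \|(A-\Omega^2)v\|\le C\Omega\beta,\qquad
  \alpha=\Omega^2+O(\Omega\beta),\qquad|\gamma|\asymp\beta .
\]
For the lower bound on $|\gamma|$, note that $\gamma(t)\ge c\beta$ and
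$\gamma(z)-\gamma(t)=O(\beta|\arg z|)$.

Put $\varepsilon=\gamma/\sqrt\alpha$, and let $\nu=\Omega+O(\beta)$ be the
holomorphic root of
\begin{equation}\label{eq:nu}
  (1+\varepsilon^2)\nu^2+\varepsilon'\nu=\alpha-3h .
\end{equation}
All these functions are real on the real axis. With $\zeta=\nu(i-\varepsilon)$
and $f=\exp\int\zeta$ we set $u=fv$. Then $u'=fp$ and $u''+Au=-fq$, where
\[
  p=\zeta v+v',\qquad q=-(A+\zeta^2+\zeta')v-2\zeta v'-v'' .
\]
Since $\zeta^2=-\Omega^2+O(\Omega\beta)$, we have $\|q\|\le C\Omega\beta$. On
the real axis, the identities $v\cdot v=1$, $v\cdot v'=0$ and $v\cdot v''=-h$
give
\[
  -(q,p)=\bar\zeta(\alpha+\zeta^2+\zeta'-h)+2\zeta h+\tfrac12(\alpha+h)' .
\]
Because $\im(\bar\zeta\zeta')=\nu^2\varepsilon'$, the imaginary part equals
$\nu\big((1+\varepsilon^2)\nu^2+\varepsilon'\nu-\alpha+3h\big)$. It vanishes by
\eqref{eq:nu}. Taking real parts we find
\[
  (q,p)=d:=\nu\varepsilon\mathcal N-\tfrac12\mathcal N',\qquad
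  \mathcal N=\alpha+h+(1+\varepsilon^2)\nu^2 .
\]
The function $d$ is holomorphic in the sector. As
$\mathcal N'=O(\Omega^2/t)$ and $t\beta\to\infty$, we have
$d=2\Omega^2\gamma(1+o(1))$. Now define
\[
  2B(z)x=\frac{x\cdot\overline{q(\bar z)}}{d(z)}\,q(z).
\]
This function is holomorphic and $\|B(z)\|\le C\beta$. For real $t$ it is
self-adjoint and non-negative, and $2Bp=q$. So $u$ solves \eqref{eq:CP}.

For the $k$-th unit vector $\varphi_k$ we have
$\|B(t)\varphi_k\|\le C|q_k|/\Omega\le C_k\Omega\,e^{-(\log t-k)^2/2}$. This is
integrable, as $\Omega=O(\log t)$. Finally,
\[
  \|U(t)\|^2=\mathcal N|f|^2\le C(\log t)^2\exp\Big(-c\int_0^t\beta(s)\d s\Big).
\]
This contradicts \eqref{eq:false}, because $\beta\to0$ and $t\beta\to\infty$.

\medskip\noindent{\bf Case (b).}
Here the solution is handed from one mode to the next, as in Meshkov's example
\cite{Mes92}. Let $H=\bigoplus_{k\ge1}\mathbb C^2$, with $A=k^2$ on the $k$-th
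summand. Put $\mu=4(n+3)$, choose $T_0$ large, and let $T_{k+1}=T_k^2$. Let
$\vartheta$ be smooth and non-decreasing, with $\vartheta=0$ on $(-\infty,1]$
and $\vartheta=1$ on $[2,\infty)$, and write $\vartheta_k(t)=\vartheta(t/T_k)$.
For $t\ge T_0$ put
\[
  b_k(t)=t^{-2}+\mu t^{-1}\big(\vartheta_k(t)-\vartheta_{k+1}(t)\big),\qquad
  B_1=\bigoplus_kb_k .
\]
Then $B_1$ satisfies all estimates in (S), and $B_1\ge t^{-2}$.

Let $a_1=1$ and $a_{k+1}=a_kT_k^{-\mu/2}$. Let $f_k$ be the $\R^2$-valued
solution of $f''+2b_kf'+k^2f=0$ with $kf_k(T_0)=(a_k,0)$ and
$f_k'(T_0)=(0,a_k)$. We regard it as an element of the $k$-th summand. For a
real scalar solution $f$, the quantity $Q=f'^2+k^2f^2+2b_kff'$ is comparable to
$f'^2+k^2f^2$ and satisfies $Q'=-2b_kQ+2b_k'ff'$. As $\int|b_k'|\le C$, both
singular values of the matrix with rows $kf_k$ and $f_k'$ are comparable to
$a_k\exp(-\int_{T_0}^tb_k)$, uniformly in $k$. So are $k|f_k|$ and $|f_k'|$.
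Define
\[
  u=\sum_{k\ge1}(\vartheta_{k-1}-\vartheta_{k+1})f_k,\qquad
  g=-(u''+2B_1u'+Au).
\]
For $t\geq T_2$ the function $g$ is supported in the intervals $[T_k,2T_k]$. On
such an interval $f_k$ enters with coefficient one and has size $a_k$ in the
energy norm. The function $f_{k+1}$, which is being switched on, has size
$a_kT_k^{-\mu/2}$. The function $f_{k-1}$, which is being switched off, has
size $a_{k-1}T_{k-1}^{-\mu}=a_kT_k^{-\mu/4}$. Hence on this interval
\[
  \|u'\|\asymp a_k,\qquad\|u^{(j+1)}\|\le C_jk^ja_k,\qquad
  \|g^{(j)}\|\le C_jk^ja_kT_k^{-n-3} .
\]
On these intervals put
\[
  2B_2x=\frac{(x,u')g+(x,g)u'}{\|u'\|^2}-\frac{(g,u')(x,u')u'}{\|u'\|^4},
\]
and put $B_2=0$ elsewhere. Since $u$ and $g$ are real, $B_2$ is self-adjoint
and $2B_2u'=g$. Moreover $\|B_2^{(j)}\|\le C_jk^jT_k^{-n-3}=o(t^{-n-2})$.

For large $t$, the operator $B=B_1+B_2$ is therefore non-negative and obeys the
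estimates in (S) up to order $n$, and $u$ solves \eqref{eq:CP}. Each
eigenvector satisfies $\|B(t)\varphi\|=O(t^{-2})$. But $\|U(t)\|\le Ca_k\to0$
on $[T_k,T_{k+1}]$, which contradicts \eqref{eq:false}.
\end{proof}

\section{Applications}\label{sec4}

In the first three examples $B(t)$ is multiplication by $b(t)a(x)$, where
$0\le a\in L^\infty$ and $a\neq0$.

\begin{expl}
Let $A$ be the Dirichlet Laplacian on an arbitrary bounded open set, and let
$b(t)=\mu(1+t)^{-p}$ with $\mu>0$ and $\frac12<p\le1$. Choose an orthonormal
eigenbasis $(\varphi_j)$ which diagonalises the form $\int a|\varphi|^2$ on each
eigenspace. Every $\varphi_j$ gives two modified waves, one for each sign of the
frequency, with exponent
\[
  \kappa_j=\int a|\varphi_j|^2\d x .
\]
They span a dense subspace, and every non-zero solution of finite energy
satisfies $\|U(t)\|\ge c\lambda(t)^{-\kappa_j}$ for some $j$. So the fastest
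possible decay is determined by the eigenfunctions and not by the rays.

For instance, on a rectangle with simple spectrum we have $\kappa_j\le4\bar a$,
where $\bar a$ is the mean of $a$. Let $a$ be the indicator function of a thin
strip parallel to one side. Wave packets running along the strip follow the
rate $\lambda^{-1}$ for arbitrarily long times, but no non-zero solution decays
faster than $\lambda^{-4\bar a}$. On an interval $\kappa_j\to\bar a$. By
Corollary~\ref{cor:dim}, the solutions which are
$O(\lambda^{-\bar a-\varepsilon})$ then form a finite-dimensional space for
each $\varepsilon>0$.
\end{expl}

\begin{expl}\label{ex:torus}
Let $A=-\Delta$ on the standard torus $\mathbb T^n$ or on the round sphere, let
$a$ be smooth, and let $b$ be as in Theorem~\ref{thm3}. The eigenvalues of $A$
are integers, so $m(R)$ grows polynomially by Remark~\ref{rem:K}. Thus
\eqref{eq:scatt} holds for all smooth Cauchy data. In particular the energy has
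the exact asymptotics
\[
  \|\nabla u(t)\|_2^2+\|u_t(t)\|_2^2
  =\big(1+O(\lambda^{-\theta})\big)\sum_j|(v,e_j)|^2\lambda(t)^{-2\kappa_j}.
\]

This cannot be extended to all data of finite energy. Suppose that $a$ vanishes
on a strip $\{x_1\in J\}\subset\mathbb T^2$. The eigenfunctions of the torus are
uniformly observable from any open set \cite{Jaf90}, so $K\ge c>0$. On the
other hand, the functions $k^{-1}f(x_1)e^{ik(x_2+t)}$ with $f\in C_c^\infty(J)$
solve \eqref{eq:CP} up to an error $O(1/k)$. Hence $\|\E(t,0)\|=1$ for all
$t\geq0$. By the uniform boundedness principle some solution is not
$O(\lambda^{-c})$, and it cannot satisfy \eqref{eq:scatt}.
\end{expl}

\begin{expl}\label{ex:ext}
Let $A=1-\Delta$ with Dirichlet conditions on a connected exterior domain in
$\R^3$ with smooth compact boundary. The obstacle may be trapping. Let $b$ be as
in Theorem~\ref{thm3}, and let $a=a_\infty+a_1$, where $a_\infty\ge0$ is
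constant and $a_1$ has compact support. We claim that \eqref{eq:m} holds with
$K=a_\infty$.

We have $D_0-K=a_\infty\diag(-1,1)+\diag(0,2a_1)$. The first term anticommutes
with $L$, so its time integral is bounded by $a_\infty\|L^{-1}\|$. For the
second term, recall that the cut-off resolvent of the Dirichlet Laplacian has no
real resonances, zero included \cite[Ch.~4]{DZ19}. So
$|a_1|^{1/2}\zeta(A-\zeta^2)^{-1}|a_1|^{1/2}$ is bounded for non-real $\zeta$ in
bounded sets. Here $\zeta(A-\zeta^2)^{-1}$ is the lower right entry of
$(L-\zeta)^{-1}$. By local Kato smoothness \cite[Theorem~XIII.30]{RS78}, the
free waves $v$ with data $x\in\Ran P_{[-R,R]}$ satisfy
$\int_\R\||a_1|^{1/2}v'\|^2\d t\le C_R\|x\|^2$. This proves the claim.

Suppose also that $a_1\ge0$. For large $t$ the quantity
$Q=\|U\|^2+2a_\infty b\re(u,u')$ is comparable to $\|U\|^2$ and satisfies
$Q'\le(-2a_\infty b+C\beta^2)Q$. So $\lambda^{a_\infty}\E(t,0)$ is uniformly
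bounded. By Theorem~\ref{thm3} the limit
\[
  W_+x=\lim_{t\to\infty}\lambda(t)^{a_\infty}e^{-itL}\E(t,0)x
\]
exists on a dense subspace, hence for all $x\in E$, and $\Ker W_+=\{0\}$. This
is \eqref{eq:Wirth} for a space-dependent dissipation of arbitrary size.
\end{expl}

\begin{expl}
The proofs of Theorems~\ref{thm1} and~\ref{thm2} use only the first order form
$U'=(iL-D(t))U$ with $L$ self-adjoint. Besides plate and elastic equations,
they therefore cover Schr\"odinger and Dirac equations with an admissible
complex potential $V(t,x)$ which is merely bounded in $x$.
\end{expl}

\end{document}
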